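# Sparse community detection without Grothendieck's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guédon and Vershynin proved that a semidefinite program recovers the communities of a stochastic block model to any prescribed accuracy, even when the average degree is bounded. We give a short, self-contained proof with the same constants and the same exponentially small failure probability. A single change of variables in a Gaussian integral replaces Grothendieck's inequality and the union bound over sign vectors. The proof covers both their two-community theorem and their theorem for general block models.

## 1. Statements and background

For $n\times n$ matrices, write $\langle X,Y\rangle=\sum_{i,j}X_{ij}Y_{ij}$, $\|X\|_1=\sum_{i,j}|X_{ij}|$ and $\|X\|_2^2=\langle X,X\rangle$. Let $J$ be the all-ones matrix, and set
$$\mathcal M=\{Z:\ Z\succeq0,\ Z_{ii}\le1\text{ for all }i\}.$$
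Matrices in $\mathcal M$ have entries in $[-1,1]$.

The vertices $1,\dots,n$ are partitioned into communities. We observe a symmetric matrix $A$ with $A_{ii}=1$ and independent entries $A_{ij}\sim\mathrm{Bernoulli}(p_{ij})$ for $i<j$. Throughout, $\varepsilon\in(0,1)$ and $1\ge p=a/n>q=b/n\ge0$.

**Theorem A (two communities).** *Suppose there are two communities of size $n/2$, with membership vector $\bar x\in\{-1,1\}^n$. Let $p_{ij}=p$ within communities and $p_{ij}=q$ across them, and assume*
$$(a-b)^2\ge10^4\varepsilon^{-2}(a+b).$$
*Put $\lambda=\frac{2}{n(n-1)}\sum_{i<j}A_{ij}$. With probability at least $1-6\cdot5^{-n}$, every maximizer $\widehat Z$ of $\langle A-\lambda J,Z\rangle$ over $\mathcal M$ satisfies*
$$\|\widehat Z-\bar x\bar x^{\mathsf T}\|_2^2\le2\|\widehat Z-\bar x\bar x^{\mathsf T}\|_1\le\tfrac23\varepsilon n^2.$$

**Corollary.** *On the same event, every leading eigenvector $\widehat x$ of $\widehat Z$ with $\|\widehat x\|_2=\sqrt n$ satisfies $\min_\pm\|\pm\widehat x-\bar x\|_2^2\le\varepsilon n$. Its signs misclassify at most $\varepsilon n$ vertices.*

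**Theorem B (general block model).** *Allow any number of communities of any sizes, with $p_{ij}\ge p$ within communities and $p_{ij}\le q$ across them. Let $\bar Z_{ij}=1$ if $i$ and $j$ are in the same community, and $\bar Z_{ij}=0$ otherwise. Assume*
$$g:=\frac2{n-1}\sum_{i<j}p_{ij}(1-p_{ij})\ge9,\qquad(a-b)^2\ge484\,\varepsilon^{-2}g.$$
*With probability at least $1-2\cdot5^{-n}$, every maximizer $\widehat Z$ of $\langle A,Z\rangle$ over*
$$\{Z\in\mathcal M:\ Z_{ij}\ge0\text{ for all }i,j,\ \ \langle J,Z\rangle=\langle J,\bar Z\rangle\}$$
*satisfies $\|\widehat Z-\bar Z\|_2^2\le\|\widehat Z-\bar Z\|_1\le\varepsilon n^2$.*

These statements contain Theorem 1.1 (the main theorem), Corollary 1.2 and Theorem 1.3 of Guédon and Vershynin [GV], where the failure probability is $e^35^{-n}$. Their additional hypothesis $\max\{p(1-p),q(1-q)\}\ge20/n$ in Theorem 1.1 is not needed.

### Previous proofs

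The difficulty is to bound $\langle A-\mathbb EA,Z\rangle$ uniformly over $\mathcal M$. The operator norm is too large for this purpose, because a sparse random graph has a few vertices of high degree.

The simplest previous argument that I know is the original one in [GV]. It has three ingredients:

1. Grothendieck's inequality reduces the problem to matrices $st^{\mathsf T}$ with $s,t\in\{-1,1\}^n$. The numerical constants use Krivine's bound $K_G\le1.783$ [K].
2. Bernstein's inequality handles each pair $(s,t)$.
3. A union bound covers all $4^n$ pairs.

This argument is reused in [MMV, MPW, CCLN].

Sharper results have considerably longer proofs. Montanari and Sen [MS] show that semidefinite programming approaches the optimal detection threshold at large degree, using a higher-rank Grothendieck inequality and interpolation. Fan and Montanari [FM] bound the value of the program on Erdős–Rényi graphs using nonbacktracking matrices. Fei and Chen [FC] obtain error exponentially small in the signal-to-noise ratio for closely related programs, with failure probability $O(1/n)$, using spectral bounds for trimmed graphs. Hopkins, Hua, Mohanty, Rajaraman and Steurer [HHMRS] achieve optimal accuracy robustly with a different algorithm.

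### What is new

The contribution is the proof of the lemma in Section 2, which replaces all three ingredients above. Its only probabilistic inputs are Markov's inequality, Jensen's inequality and the fourth moments of a Gaussian vector.

Every $Z\in\mathcal M$ is the covariance matrix of a Gaussian vector. The work in the usual proofs of Grothendieck's inequality is to replace these Gaussians by bounded random variables. We skip that step altogether. Since $A-\mathbb EA$ has zero diagonal, it does not distinguish $Z$ from $I+Z$. A Gaussian vector with covariance $I+Z$ is a random translate of a standard one. Hence one integral against the standard Gaussian measure controls every $Z$ at once.

Integrating an exponential bound and then changing measure is the PAC-Bayesian method. It was applied to random matrices by Audibert and Catoni [AC], Oliveira [O] and Zhivotovskiy [Z]. Centered Gaussian measures indexed by positive semidefinite matrices are used in this way, for a different problem, in [JZLC]. The scalar inequality (1) below is Delyon's [D]. The deterministic step (5) is essentially [GV, Lemma 6.2], and its tolerance to the choice of $\lambda$ is also noted in [FC]. Everything we use from these sources is proved below.

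## 2. The uniform bound

**Lemma.** *Let $W$ be a symmetric random $n\times n$ matrix with zero diagonal. Suppose its entries above the diagonal are independent, have mean zero and lie in $[-1,1]$. Let $d\ge9$ satisfy*
$$V:=\sum_{i<j}\mathbb EW_{ij}^2\le dn/2.$$
*Fix a symmetric matrix $R\in[-1,1]^{n\times n}$. With probability at least $1-2\cdot5^{-n}$,*
$$\langle W,Z-R\rangle\le11\,n\sqrt d\qquad\text{for all }Z\in\mathcal M.$$

*Proof.* For every real $t$,
$$e^{t-t^2/6}\le1+t+t^2/3.\tag{1}$$
Indeed, $\log(1+t+t^2/3)-t+t^2/6$ vanishes at $0$, and its derivative $t^3/(9+9t+3t^2)$ has the sign of $t$.

**Step 1: Markov's inequality.** For $x\in\mathbb R^n$ and $\xi\sim N(0,I)$, define
$$F(x)=\sum_{i<j}\left[\frac{W_{ij}}{\sqrt d}(x_ix_j-R_{ij})-\frac{W_{ij}^2+2\,\mathbb EW_{ij}^2}{6d}(x_ix_j-R_{ij})^2\right],\qquad S=\mathbb E_\xi\, e^{F(\xi)}.$$
Apply (1) with $t=W_{ij}(x_ix_j-R_{ij})/\sqrt d$. Since $\mathbb Et=0$, we get $\mathbb Ee^{t-t^2/6}\le e^{\mathbb Et^2/3}$. By independence, $\mathbb Ee^{F(x)}\le1$ for each $x$. Hence $\mathbb ES\le1$.

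Let $Q=\sum_{i<j}W_{ij}^2$. Since $e^s\le1+2s$ on $[0,1]$, we also have $\mathbb Ee^Q\le e^{2V}\le e^{dn}$. By Markov's inequality, with probability at least $1-2\cdot5^{-n}$,
$$\log S\le n\log5\qquad\text{and}\qquad Q\le dn+n\log5.\tag{2}$$
Fix any $W$ satisfying (2), and then any $Z\in\mathcal M$.

**Step 2: Jensen's inequality.** For every $v\in\mathbb R^n$, translating the Gaussian integral gives
$$S=\mathbb E_\xi\exp\left(F(\xi+v)-v^{\mathsf T}\xi-\tfrac12\|v\|_2^2\right).$$
Average this identity over $v\sim N(0,Z)$, independent of $\xi$, and put $y=\xi+v\sim N(0,I+Z)$. Since $\mathbb E_v\|v\|_2^2=\operatorname{tr}Z\le n$, Jensen's inequality gives
$$\mathbb E_yF(y)\le\log S+n/2.\tag{3}$$

For $i\ne j$ we have $\mathbb E_y\,y_iy_j=Z_{ij}$ and
$$\mathbb E_y(y_iy_j-R_{ij})^2=(1+Z_{ii})(1+Z_{jj})+2Z_{ij}^2-2R_{ij}Z_{ij}+R_{ij}^2\le9.$$
Therefore
$$\mathbb E_yF(y)\ge\frac{\langle W,Z-R\rangle}{2\sqrt d}-\frac{3(Q+2V)}{2d}.\tag{4}$$
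Combining (2), (3) and (4), and using $2V\le dn$ and $d\ge9$, we obtain
$$\frac{\langle W,Z-R\rangle}{\sqrt d}\le\frac{3(Q+2V)}d+2\log S+n\le\Big(7+\frac73\log5\Big)n<11n.\qquad\square$$

## 3. Proofs of the theorems

Let $W=A-\mathbb EA$ and $\Delta=\widehat Z-\bar Z$, where $\bar Z=\bar x\bar x^{\mathsf T}$ in Theorem A. In both theorems $\bar Z$ is feasible, and the following hold:

- Within a community, including on the diagonal, $\Delta_{ij}\le0$ and $\mathbb EA_{ij}\ge p$.
- Across communities, $\Delta_{ij}\ge0$ and $\mathbb EA_{ij}\le q$.

Thus, for any number $\mu$ with $\langle A-\mu J,\Delta\rangle\ge0$,
$$\min\{p-\mu,\ \mu-q\}\,\|\Delta\|_1\le\langle\mu J-\mathbb EA,\Delta\rangle\le\langle W,\Delta\rangle.\tag{5}$$

### Proof of Theorem A

Let $d=(a+b)/2$, so that $V\le\sum_{i<j}p_{ij}\le dn/2$. The hypothesis implies $a-b\ge10^4$, hence $n\ge10^4$ and $d\ge9$. It also gives $\varepsilon(a-b)\ge100\sqrt{2d}\ge132\sqrt d$, so
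$$11\,n\sqrt d\le\varepsilon(p-q)n^2/12.$$

Apply the lemma with $R=\bar Z$, $R=J$ and $R=-J$. Take $Z=\widehat Z$ in the first case and $Z=0$ in the other two. With probability at least $1-6\cdot5^{-n}$,
$$\max\{\langle W,\Delta\rangle,\ |\langle W,J\rangle|\}\le\varepsilon(p-q)n^2/12.\tag{6}$$

Each vertex has $n/2-1$ other vertices in its community and $n/2$ outside it, so
$$\lambda=\frac{p+q}2-\frac{p-q}{2(n-1)}+\frac{\langle W,J\rangle}{n(n-1)}.$$
By (6),
$$\Big|\lambda-\frac{p+q}2\Big|\le\frac{n+6}{12(n-1)}(p-q)\le\frac{p-q}4.$$

Optimality of $\widehat Z$ lets us take $\mu=\lambda$ in (5). This gives $\frac{p-q}4\|\Delta\|_1\le\langle W,\Delta\rangle$, and so $\|\Delta\|_1\le\varepsilon n^2/3$ by (6). Finally, $|\Delta_{ij}|\le2$ implies $\|\Delta\|_2^2\le2\|\Delta\|_1$. $\square$

### Proof of Theorem B

Here $\langle J,\Delta\rangle=0$ and $\langle A,\Delta\rangle\ge0$, so (5) holds with $\mu=(p+q)/2$. Apply the lemma with $d=g$ and $R=\bar Z$. With probability at least $1-2\cdot5^{-n}$,
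$$\|\Delta\|_1\le\frac{22\,n\sqrt g}{p-q}=\frac{22\sqrt g}{a-b}\,n^2\le\varepsilon n^2.$$
Since $|\Delta_{ij}|\le1$, we also have $\|\Delta\|_2^2\le\|\Delta\|_1$. $\square$

### Proof of the corollary

Put $u=\bar x/\sqrt n$ and $w=\pm\widehat x/\sqrt n$, with the sign chosen so that $c=u^{\mathsf T}w\ge0$. By Theorem A,
$$u^{\mathsf T}\widehat Zu=n-\|\Delta\|_1/n\ge(1-\varepsilon/3)n.$$
The top eigenvalue of $\widehat Z$ is therefore at least $2n/3$, so $\widehat Z\succeq\frac{2n}3ww^{\mathsf T}$. Taking the inner product with $I-uu^{\mathsf T}\succeq0$ gives
$$\frac{2n}3(1-c^2)\le\operatorname{tr}\widehat Z-u^{\mathsf T}\widehat Zu\le\frac{\varepsilon n}3.$$
Hence $\|w-u\|_2^2=2(1-c)\le2(1-c^2)\le\varepsilon$. Each misclassified vertex contributes at least $1$ to $n\|w-u\|_2^2$, so there are at most $\varepsilon n$ of them. $\square$
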